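\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\T}{{\mathcal T}}

\begin{document}

\title{A short proof of the relativistic KMS condition for the thermal $P(\phi)_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a theorem of J\"akel and Robl, the thermal Wightman functions of the ${\mathscr P}(\varphi)_2$ model are tempered and satisfy the relativistic KMS condition. We give a shorter proof. A single reflection in the space direction bounds expectation values in infinite volume by Gibbs traces on a spatial circle, and the analyticity of these traces carries over. Temperedness follows from the three-lines theorem. For three or more points we obtain a larger domain of analyticity.
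\end{abstract}

\section{Introduction}

If space is a circle, the equilibrium correlation functions of a quantum field at inverse temperature $\beta$ are, up to normalisation, the traces
\begin{equation}\label{gibbs}
\Tr\bigl(\phi\,U(z_2-z_1)\,\phi\cdots\phi\,U(z_1+i\beta e-z_n)\bigr),\qquad U(t,x)=\ee^{i(tH-xP)},
\end{equation}
where $e=(1,0)$. In a relativistic theory one expects them to be analytic as long as every argument of $U$ has its imaginary part in the forward cone $V^+=\{(t,x)\mid |x|<t\}$. In infinite volume there is no trace. Haag, Hugenholtz and Winnink \cite{HHW} identified the analyticity in time, \emph{i.e.}, the KMS condition, as the property which remains.

Bros and Buchholz \cite{BB} proposed that the analyticity in space remains as well, and called this the \emph{relativistic KMS condition}. They derived it for limits of local Gibbs states under a hypothesis on boundary effects. The difficulty is that, once the space variables are complex, the obvious bounds on the normalised traces \eqref{gibbs} blow up with the volume.

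The thermal ${\mathscr P}(\varphi)_2$ model was constructed by H\o egh-Krohn \cite{HK} and, in detail, by G\'erard and J\"akel \cite{GJ1}, who also proved the relativistic KMS condition for its two-point function \cite{GJ2}. The theorem for $n$-point functions is due to J\"akel and Robl \cite{JR}, and theirs is the only proof we know of. For analyticity they use the Wightman functions of the vacuum theory on a circle, the spectrum condition of Heifets and Osipov \cite{HO}, domain properties of products of thermal fields, a lemma of Araki and Hartogs' theorem. For temperedness they use a fractional $\phi$-bound and a H\"older inequality \cite{JR2} which rests on non-commutative $L^p$-spaces.

None of these tools appears below. We work with \eqref{gibbs} itself, on a circle whose size stays fixed. Let $\mu$ be the Euclidean measure of the model and $\mu_T$ its analogue on a torus. If $F$ lives on one half of the torus and $\theta$ is the spatial reflection onto the other half, then
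\begin{equation}\label{idea}
\Bigl|\int F\,\dd\mu\Bigr|^2\le Z\int \overline{\theta F}\,F\,\dd\mu_T .
\end{equation}
This says no more than that a matrix element is bounded by a Hilbert--Schmidt norm. For a product $F$ of $n$ fields the right-hand side is a trace of type \eqref{gibbs} with $2n$ fields. Each field is space-like to its mirror image, so the trace can be continued analytically, and positivity forces the left-hand side to follow.

The ingredients have well-known origins. Reading the torus in two ways is H\o egh-Krohn's idea \cite{HK}; see also \cite{JJM}. The bound \eqref{idea} is a very simple case of the reflection estimates of \cite{FILS}. It takes over the role of the inequalities assumed in \cite[Lemma 4.1]{BB}. The continuation of vectors by means of their scalar products goes back to Glaser \cite{Gl}, and locality on a circle is combined with the edge-of-the-wedge theorem already in \cite{GJ2,JR}. What we add is the use of \eqref{idea} to transport analyticity from finite to infinite volume.

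\paragraph{Content} Section \ref{S2} lists the facts we need from the construction of the model and proves \eqref{idea}. In Section \ref{S3} we continue the torus expectations (Proposition \ref{kernel}), deduce the analyticity of the thermal functions (Theorem \ref{analytic}), and bound them in the time direction (Proposition \ref{time}). The final result is Theorem \ref{main}. It is followed by a comparison with the formulation in \cite{JR}.

\section{Euclidean fields on the cylinder and on the torus}\label{S2}

We fix $\beta>0$, a mass $m>0$ and a real polynomial ${\mathscr P}$ which is bounded from below. $S_\beta$ denotes the circle of circumference $\beta$. The results quoted in the first three subsections are standard and independent of \cite{JR}.

\subsection{The model on a circle}

On the Fock space over a circle let $H_0=\dd\Gamma\bigl((-\partial^2+m^2)^{1/2}\bigr)$ and $P=\dd\Gamma(-i\partial)$. Let $\phi(h)$ be the time-zero field, for real $h\in L^2$, and let $V$ be the integral over the circle of a Wick-ordered polynomial which is bounded from below.
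\begin{itemize}
\item[$i.)$] (Stability \cite{Si,GJ1}.) For every $\delta>0$ the operator $\delta H_0+V$ is essentially self-adjoint and bounded from below. The Hamiltonian $H=\overline{H_0+V}+{\rm const}$ commutes with $P$ and has a unique ground state.
\item[$ii.)$] (Finite propagation speed \cite{Se,GlJ}.) If the distance between the supports of $h$ and $h'$ exceeds $|t|$, then $\ee^{itH}\ee^{i\phi(h)}\ee^{-itH}$ commutes with $\ee^{i\phi(h')}$.
\end{itemize}
Choose the constant so that $H\ge1$. By $i.)$, $H\ge\delta H_0-c_\delta$ for every $\delta<1$. Hence $\phi(h)H^{-1/2}$ is bounded, and $\ee^{-sH}$ is of trace class for $s>0$. As $|P|\le H_0$, we also have $\delta|P|\le H+c_\delta$. For $0\le v<1$ set
\[
\Gamma_v=\{(\gamma,y)\in\R^2\mid \gamma\ge0,\ |y|\le v\gamma\}.
\]
Taking $\delta>v$, we find $c,\kappa>0$ such that $U(t,x)=\ee^{i(tH-xP)}$ satisfies
\begin{equation}\label{U}
|U(\zeta)|\le \ee^{\gamma(c-\kappa H)}\qquad\text{if}\quad \Im\zeta=(\gamma,y)\in\Gamma_v .
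\end{equation}
Thus $U$ is strongly continuous on $\R^2+i\Gamma_v$, and for every $s\ge 0$ the function $H^sU(\zeta)$ is holomorphic in trace norm on $\R^2+iV^+$.

\subsection{Probability measures and Nelson symmetry}

The thermal model is specified by a probability measure $\mu$ on the real distributions $\phi(\alpha,x)$ on the cylinder $S_\beta\times\R$. It is the limit of the measures with spatially cut-off interaction, and it is translation invariant. By \cite{HK} and \cite[Section 7]{GJ1}, it is also the ground state path measure of the model on $S_\beta$, with $x$ as imaginary time. We write $H_C$, $\Omega_C$ and $\phi_C$ for the Hamiltonian, ground state and field of that model, normalised by $H_C\Omega_C=0$.

For $\ell>0$ let $\mu_T$ be the ${\mathscr P}(\phi)_2$ measure on the torus $S_\beta\times S_{4\ell}$, with the same Wick ordering as on the cylinder. Its density with respect to the free Gaussian measure on the torus lies in every $L^p$, $p<\infty$, by Nelson's estimate \cite{Si,GRS}.

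For both measures the fields $\phi(g,x)$ at sharp $x$, with real $g\in C^\infty(S_\beta)$, exist and are $L^2$-continuous in $x$, and $\phi(f)=\int\phi(f(\cdot,x),x)\,\dd x$. We use the Feynman--Kac--Nelson formulae in the following form \cite{HK,KL,DG}. For $x_1\le\dots\le x_k\le x_1+4\ell$ put
\[
X=\ee^{i\phi_C(g_1)}\ee^{-(x_2-x_1)H_C}\ee^{i\phi_C(g_2)}\cdots \ee^{-(x_k-x_{k-1})H_C}\ee^{i\phi_C(g_k)} .
\]
Then, with $Z=\Tr\ee^{-4\ell H_C}$,
\begin{align}
\int\prod_j\ee^{i\phi(g_j,x_j)}\,\dd\mu&=(\Omega_C,X\Omega_C),\label{FK1}\\
\int\prod_j\ee^{i\phi(g_j,x_j)}\,\dd\mu_T&=Z^{-1}\Tr\bigl(X\ee^{-(4\ell-x_k+x_1)H_C}\bigr).\label{FK2}
\end{align}
The torus can equally well be read with $\alpha$ as imaginary time. From now on $H$ is the resulting Hamiltonian on $S_{4\ell}$. (The change of Wick ordering affects only the lower coefficients of ${\mathscr P}$.) For bounded Borel functions $u_j$ and $\alpha_1\le\dots\le\alpha_k\le\alpha_{k+1}=\alpha_1+\beta$, the sharp-time fields satisfy
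\begin{equation}\label{FK3}
\int\prod_j u_j\bigl(\phi(\alpha_j,h_j)\bigr)\dd\mu_T=\frac1{\Tr\ee^{-\beta H}}\Tr\prod_{j=1}^k\Bigl[u_j\bigl(\phi(h_j)\bigr)\ee^{-(\alpha_{j+1}-\alpha_j)H}\Bigr].
\end{equation}
If all time differences are positive, truncation extends \eqref{FK3} to $u_j(s)=s$, because $\phi(h_j)H^{-1/2}$ is bounded and $H^{1/2}\ee^{-sH}$ is of trace class.

\subsection{The thermal reconstruction}\label{rec}

The reconstruction theorem \cite{KL,GJ1} associates to $\mu$ a Hilbert space ${\mathcal H}_\beta$, a unit vector $\Omega_\beta$, a self-adjoint operator $L$ with $L\Omega_\beta=0$, and a representation $\pi_\beta$ of the bounded functions $A$ of the fields at $\alpha=0$. One has $\|\pi_\beta(A)\Omega_\beta\|=\|A\|_{L^2(\mu)}$. Write $A(t)=\ee^{itL}\pi_\beta(A)\ee^{-itL}$. The ordinary KMS condition holds, in its multi-time form \cite{Ar,KL}: the function
\[
G(t_1,\dots,t_n)=(\Omega_\beta,A_1(t_1)\cdots A_n(t_n)\Omega_\beta)
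\]
has a bounded continuous extension to $\Im t_1\le\dots\le\Im t_n\le\Im t_1+\beta$, holomorphic in the interior, and for real $t_j$
\begin{multline}\label{KMS}
G(t_1,\dots,t_k,t_{k+1}+i\beta,\dots,t_n+i\beta)\\
=(\Omega_\beta,A_{k+1}(t_{k+1})\cdots A_n(t_n)A_1(t_1)\cdots A_k(t_k)\Omega_\beta).
\end{multline}
Moreover $G(i\alpha_1,\dots,i\alpha_n)=\int\prod_jA_j^{\alpha_j}\dd\mu$, where $A^\alpha$ is $A$ translated to the Euclidean time $\alpha$.

\subsection{Comparison of the two measures}

Let $\Sigma_\ell$ be the $\sigma$-algebra generated by the $\phi(f)$ with real $f\in C_0^\infty(S_\beta\times(-\ell,\ell))$. Both $\mu$ and $\mu_T$ define measures on $\Sigma_\ell$. The reflection $x\mapsto2\ell-x$ of the torus preserves $\mu_T$. Denote its action on functions by $\theta$, and set
\[
\langle F',F\rangle=Z\int\overline{\theta F'}\,F\,\dd\mu_T .
\]

\begin{lemma}\label{compare}
On $\Sigma_\ell$ the measure $\mu$ is absolutely continuous with respect to $\mu_T$. Every $F\in L^2(\Sigma_\ell,\mu_T)$ is $\mu$-integrable, and
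\begin{equation}\label{key}
\Bigl|\int F\,\dd\mu\Bigr|^2\le\langle F,F\rangle\le Z\,\|F\|^2_{L^2(\mu_T)} .
\end{equation}
\end{lemma}

\begin{proof}
The second inequality is that of Cauchy and Schwarz. To a product $\prod_j\ee^{i\phi(g_j,x_j)}$ with $-\ell<x_1\le\dots\le x_k<\ell$ assign the operator $\ee^{-(\ell+x_1)H_C}X\ee^{-(\ell-x_k)H_C}$. Let $F$ be a linear combination of such products, and $\widehat F$ the same combination of operators. By \eqref{FK1} and \eqref{FK2},
\[
\Bigl|\int F\,\dd\mu\Bigr|^2=|(\Omega_C,\widehat F\Omega_C)|^2\le\Tr\widehat F\widehat F^*=\langle F,F\rangle .
\]
Approximating $\phi(f)$ by Riemann sums, we obtain \eqref{key} for linear combinations of the $\ee^{i\phi(f)}$ with $f\in C_0^\infty(S_\beta\times(-\ell,\ell))$. These are dense in $L^2(\Sigma_\ell,\mu+\mu_T)$, so \eqref{key} holds for all bounded measurable $F$. Indicator functions give absolute continuity. Monotone convergence gives $\|F\|_{L^1(\mu)}\le Z^{1/2}\|F\|_{L^2(\mu_T)}$, and the general case follows by continuity.
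\end{proof}

Let $h\in L^2$ be real, with support in $(-\ell,\ell)$. For the free measure on the torus, $\phi(\alpha,h)$ is a centred Gaussian variable of variance at most $C\|h\|_2^2$. By Nelson's estimate and the lemma, it therefore exists in $L^p(\mu_T)$ and in $L^p(\mu)$ for all $p<\infty$, it depends continuously on $(\alpha,h)$ in these spaces, and
\begin{equation}\label{tail}
\int\ee^{|\phi(0,h)|}\,\dd\mu<\infty .
\end{equation}

\section{The relativistic KMS condition for the $P(\phi)_2$ model}\label{S3}

Fix $n\ge2$. We write points of $\C^{2n}$ as $z=a+ib$, with $z_j=(t_j,x_j)\in\C^2$, and put
\[
z_{n+1}=z_1+i\beta e,\qquad \eta_j=(\gamma_j,y_j)=\Im(z_{j+1}-z_j),\qquad j=1,\dots,n .
\]
Thus $\sum_j\eta_j=\beta e$. The tube suggested by \eqref{gibbs} is the convex domain
\[
\T_n=\{z\in\C^{2n}\mid \eta_1,\dots,\eta_n\in V^+\}.
\]
Its \emph{Euclidean points} are those with $z_j=(i\alpha_j,x_j)$, where $\alpha_j,x_j$ are real and $\alpha_1<\dots<\alpha_n<\alpha_1+\beta$. They are the real points in the coordinates $(-it_j,x_j)$, so they determine a holomorphic function on any subdomain which meets them. To describe boundary values we use, for $0\le v<1$,
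\[
B_v=\{b\mid b_1=0,\ \eta_1,\dots,\eta_n\in\Gamma_v\},\qquad d(b)=\min_j\gamma_j .
\]
The set $B_v$ is compact and convex, and $a+ib\in\T_n$ if $b\in B_v$ and $d(b)>0$. The set $B_0$ is a simplex. Its vertices $b^{(1)},\dots,b^{(n)}$ are given by $\eta_k=\beta e$, so that $b^{(n)}=0$.

Let $h=(h_1,\dots,h_n)$ consist of real $L^2$-functions supported in an interval $[-r,r]$. At Euclidean points set
\[
F(z)=\prod_{j=1}^n\phi\bigl(\alpha_j,h_j(\cdot-x_j)\bigr),\qquad S_h(z)=\int F(z)\,\dd\mu .
\]
The $S_h$ are the spatially smeared Schwinger functions.

\subsection{Products of fields on the torus}

For $\ell>r$ consider the convex domain
\[
D_\ell=\{z\in\T_n\mid |\Re t_j|+|\Re x_j|<\ell-r\ \text{ for all }j\}.
\]
At its Euclidean points $F(z)\in L^2(\Sigma_\ell,\mu_T)$. Constants in this subsection may depend on $\ell$ and $h$.

\begin{proposition}\label{kernel}
There is a function $K(z,w)$, defined near the diagonal of $D_\ell\times D_\ell$ and holomorphic in $(z,\bar w)$, such that
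\begin{itemize}
\item[$i.)$] $K(z,w)=\langle F(w),F(z)\rangle$ if $z$ and $w$ are Euclidean;
\item[$ii.)$] $|K(z,z)|\le C_v\,d(b)^{-n}$ if $z=a+ib$ with $b\in B_v$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $h_j^*(x)=h_j(-x)$, and $\zeta^*=(0,2\ell)-\bar\zeta$ for $\zeta\in\C^2$. On Euclidean points this is the reflection $\theta$. Note that $\Im\zeta^*=\Im\zeta$.

Fix a point $a+ib\in D_\ell$, and choose $\varepsilon>0$ with $\eta_j-2\varepsilon e\in V^+$ for all $j$. For $(\zeta,\zeta')\in\C^4$ close to the real point $(a_j,a_j^*)$ define
\begin{align*}
\Phi_j^+&=U(\zeta+i\varepsilon e)\,\phi(h_j)\,U(\zeta'-\zeta)\,\phi(h_j^*)\,U(i\varepsilon e-\zeta')&&\text{if }\Im(\zeta'-\zeta)\in\Gamma_{1/2},\\
\Phi_j^-&=U(\zeta'+i\varepsilon e)\,\phi(h_j^*)\,U(\zeta-\zeta')\,\phi(h_j)\,U(i\varepsilon e-\zeta)&&\text{if }\Im(\zeta-\zeta')\in\Gamma_{1/2}.
\end{align*}
Here and below, each field is made bounded by borrowing $H^{-1/2}$ from the adjacent outer factor. The outer factors remain compact and holomorphic. So $\Phi_j^\pm$ are norm continuous on their wedges and holomorphic inside.

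If $a_j=(t,x)$, then $a_j^*=(-t,2\ell-x)$. The supports of $h_j$ and $h_j^*$, moved to these two points, have distance at least $2\ell-2|x|-2r>2|t|$ on $S_{4\ell}$. By finite propagation speed, the two translated fields commute as forms on the domain of $H^{1/2}$. The same is true for all nearby real $(\zeta,\zeta')$, so $\Phi_j^+=\Phi_j^-$ there.

The edge-of-the-wedge theorem \cite{Ru} states that a function which is holomorphic in two opposite wedges, and continuous up to their common real edge, is holomorphic in a complex neighbourhood of the edge. The extension is a circular mean of the given values, so the theorem holds for operator-valued functions. It yields a common holomorphic extension $\Phi_j$ of $\Phi_j^\pm$ near $(a_j,a_j^*)$. For $z,w$ in a small ball around $a+ib$ set
\[
K(z,w)=\frac{Z}{\Tr\ee^{-\beta H}}\Tr\prod_{j=1}^n\Bigl[\Phi_j(z_j-ib_j,\,w_j^*-ib_j)\,U(i\eta_j-2i\varepsilon e)\Bigr].
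\]
This is holomorphic in $(z,\bar w)$. If $\Im(w_j-z_j)\in\Gamma_{1/2}$ for all $j$, it reads
\begin{equation}\label{K}
K(z,w)=\frac{Z}{\Tr\ee^{-\beta H}}\Tr\prod_{j=1}^n\Bigl[\phi(h_j)\,U(w_j^*-z_j)\,\phi(h_j^*)\,U(z_{j+1}-w_j^*)\Bigr],
\end{equation}
which involves neither $a+ib$ nor $\varepsilon$. By the identity theorem, the definitions on different balls agree on their overlaps.

$i.)$ For Euclidean $z,w$, each $\Phi_j$ is evaluated in one of its two wedges. So $K(z,w)$ is given by the trace \eqref{K}, with the two fields of each pair placed in the order of their Euclidean times. If the $2n$ times are distinct, this equals $\langle F(w),F(z)\rangle$ by \eqref{FK3}. The general case follows by continuity.

$ii.)$ Put $w=z$ in \eqref{K}. The operators $U(z_j^*-z_j)$ are unitary, so it remains to bound the factors $HU(z_{j+1}-z_j^*)$. Their arguments have imaginary parts $\eta_j$, and by \eqref{U} their norms are at most $C_v/\gamma_j$. For at least one $j$ we have $\gamma_j\ge\beta/n$, and this factor is bounded in trace norm.
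\end{proof}

\subsection{Analyticity of the thermal Wightman functions}

The next lemma is a version of Glaser's argument \cite{Gl}.

\begin{lemma}\label{glaser}
Let $D\subset\C^q$ be open and convex, with $E=D\cap\R^q\neq\emptyset$. Let $K(z,w)$ be holomorphic in $(z,\bar w)$ near the diagonal of $D\times D$. Suppose that $\Psi$ maps $E$ to a Hilbert space and that $(\Psi(w),\Psi(z))=K(z,w)$ near the diagonal of $E\times E$. Then $\Psi$ extends holomorphically to $D$, and $\|\Psi(z)\|^2=K(z,z)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a polydisc with centre $z^0$ such that, on $\Delta\times\Delta$,
\[
K(z,w)=\sum_{k,l}c_{kl}\,(z-z^0)^k\,\overline{(w-z^0)^l}.
\]
Suppose that vectors $\psi_k$ satisfy $(\psi_l,\psi_k)=c_{kl}$. Then $\|\psi_k\|^2=c_{kk}$. By Cauchy's estimates for $K$, the series $T(z)=\sum_k\psi_k(z-z^0)^k$ converges on all of $\Delta$, and
\begin{equation}\label{TT}
(T(w),T(z))=K(z,w).
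\end{equation}

First let $z^0\in E$. The difference quotients of $\Psi$ are Cauchy, because their scalar products are double difference quotients of $K$. By induction $\Psi$ has derivatives of all orders, whose scalar products are the corresponding derivatives of $K$. So we may take $\psi_k=\partial^k\Psi(z^0)/k!$. For real $z$ near $z^0$, each of the four scalar products in $\|\Psi(z)-T(z)\|^2$ equals $K(z,z)$, whence $\Psi(z)=T(z)$. Thus $\Psi$ is real analytic and defines a holomorphic germ satisfying \eqref{TT}.

Now consider any holomorphic germ satisfying \eqref{TT}, at any $z^0\in D$. Its Taylor coefficients obey $(\psi_l,\psi_k)=c_{kl}$, so it extends to $\Delta$ and retains \eqref{TT}. The radius of $\Delta$ can be bounded from below on compact subsets of $D$. Hence our germ continues along every path in $D$. Since $D$ is convex, the continuation is single-valued. Since $E$ is connected, it agrees with $\Psi$ on $E$.
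\end{proof}

\begin{theorem}\label{analytic}
$S_h$ extends to a translation invariant holomorphic function $\W_h$ on $\T_n$. For $v<1$ and $a$ in a compact set,
\begin{equation}\label{local}
|\W_h(a+ib)|\le C\,d(b)^{-n/2},\qquad b\in B_v,\quad d(b)>0 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{compare} the form $\langle\cdot,\cdot\rangle$ is positive on $L^2(\Sigma_\ell,\mu_T)$. Divide by its null space and complete. On the resulting Hilbert space, $F\mapsto\int F\,\dd\mu$ defines a linear functional $\Lambda$ of norm at most one. For Euclidean $z\in D_\ell$ let $\Psi(z)$ be the class of $F(z)$. By Proposition \ref{kernel} and Lemma \ref{glaser}, $\Psi$ extends holomorphically to $D_\ell$. Then $\W_h=\Lambda\circ\Psi$ extends $S_h$, and $|\W_h(z)|^2\le K(z,z)$.

The extensions for different $\ell$ agree at Euclidean points, hence wherever both are defined, and the $D_\ell$ exhaust $\T_n$. The bound is Proposition \ref{kernel} $ii.)$. Translation invariance holds at Euclidean points and therefore everywhere.
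\end{proof}

\subsection{Temperedness and boundary values}

As in \cite{JR}, we approach the real-time fields through bounded ones. For a single real $f\in L^2$ of compact support and $N\in\mathbb{N}$ let
\[
\phi^N_\beta(t,f)=\ee^{itL}\pi_\beta\bigl(\phi(0,f)\,{\bf 1}_{\{|\phi(0,f)|<N\}}\bigr)\ee^{-itL}.
\]
For $N=(N_1,\dots,N_n)$ and $x\in\R^n$ put
\[
G^N_h(t,x)=\bigl(\Omega_\beta,\phi_\beta^{N_1}(t_1,h_1(\cdot-x_1))\cdots\phi_\beta^{N_n}(t_n,h_n(\cdot-x_n))\,\Omega_\beta\bigr),
\]
continued in $t$ as in Subsection \ref{rec}. We write $N\to\infty$ if all $N_j$ tend to infinity, independently of each other.

\begin{proposition}\label{time}
Let $b\in B_0$ with $d(b)>0$. Then $G^N_h(a+ib)\to\W_h(a+ib)$ as $N\to\infty$, and
\begin{equation}\label{global}
|G_h^N(a+ib)|\le C\,d(b)^{-2n},
\end{equation}
with $C$ independent of $N$, $a\in\R^{2n}$ and $b$. The same bound holds for $\W_h$.
\end{proposition}

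\begin{proof}
We decompose into level sets, as in real interpolation. Fix $x$, and for $k\ge1$ let $A_{j,k}$ be the function $\phi(0,h_j(\cdot-x_j))$ multiplied by the indicator function of the set where its modulus lies in $[k-1,k)$. By \eqref{tail} and translation invariance,
\[
\|A_{j,k}\|_\infty\le k,\qquad \|A_{j,k}\|_{L^2(\mu)}\le Ck\,\ee^{-k/2},
\]
with $C$ independent of $x$. Let $G$ be the correlation function of $A_{1,k_1},\dots,A_{n,k_n}$. At the vertex $b^{(j)}$, formula \eqref{KMS} places the $j$-th operator next to $\Omega_\beta$, so there $|G|\le Ck_1\cdots k_n\,\ee^{-k_j/2}$.

By the three-lines theorem, the supremum of $|G|$ over the real parts of the times is log-convex on the simplex $B_0$. The barycentric coordinates of $b$ are $\gamma_j/\beta$. Hence
\[
|G|\le C\prod_{j=1}^nk_j\,\ee^{-k_j\gamma_j/2\beta}.
\]
Now $G^N_h$ is the sum of these functions over $k_j\le N_j$, and $\sum_kk\,\ee^{-ks}\le s^{-2}$. This proves \eqref{global} and shows that $G_h^N$ converges locally uniformly to a holomorphic function of $t$. At Euclidean points the limit is $S_h$, by dominated convergence. So the limit is $\W_h$.
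\end{proof}

Bounds of this kind yield boundary values by a standard device; compare \cite[Section 3.1]{Ho}. Spaces of distributions carry their weak topologies.

\begin{lemma}\label{boundary}
Let $B\subset\R^q$ be compact and convex, and let $d\ge0$ be a concave function on $B$, not identically zero. Suppose that $f$ is holomorphic near the points $a+ib$ with $b\in B$, $d(b)>0$, and satisfies there
\[
|f(a+ib)|\le M(a)\,d(b)^{-p},
\]
with $p\in\mathbb{N}$ and $M$ locally bounded. Then $b\mapsto f(\cdot+ib)$ has a unique continuous extension $B\to{\mathscr D}'(\R^q)$. If $M$ is constant, ${\mathscr D}'$ may be replaced by ${\mathscr S}'$. If such functions converge pointwise to $f$ with a common bound, their extensions converge at every $b\in B$.
\end{lemma}

\begin{proof}
Fix $b^0$ with $d(b^0)>0$. Put $b^s=b^0+s(b-b^0)$ and $\nabla=-i(b-b^0)\cdot\partial_a$. For $g\in C_0^\infty$ and $d(b)>0$, Taylor's formula in $s$ and integration by parts give
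\begin{align*}
\int f(a+ib)g(a)\,\dd a&=\sum_{k=0}^p\frac1{k!}\int f(a+ib^0)\nabla^kg(a)\,\dd a\\
&\quad+\frac1{p!}\int_0^1\!\!\int(1-s)^pf(a+ib^s)\nabla^{p+1}g(a)\,\dd a\,\dd s .
\end{align*}
By concavity $d(b^s)\ge(1-s)d(b^0)$, so $(1-s)^p|f(a+ib^s)|\le M(a)d(b^0)^{-p}$ for \emph{all} $b\in B$. The right-hand side therefore defines the extension, for Schwartz functions $g$ if $M$ is constant. It is unique because $\{d>0\}$ is dense in $B$. The continuity and convergence statements follow by dominated convergence.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge2$ there are a tempered distribution ${\mathfrak W}_n$ on $\R^{2n}$ and a holomorphic function $\W_n$ on $\T_n$, both translation invariant, with the following properties.
\begin{itemize}
\item[$i.)$] ${\mathfrak W}_n$ is the thermal Wightman distribution: for $g\in{\mathscr S}(\R^n)$ and real $h_j\in C_0^\infty(\R)$,
\begin{multline*}
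{\mathfrak W}_n(g\otimes h_1\otimes\dots\otimes h_n)\\
=\lim_{N\to\infty}\int g(t)\,\bigl(\Omega_\beta,\phi_\beta^{N_1}(t_1,h_1)\cdots\phi_\beta^{N_n}(t_n,h_n)\Omega_\beta\bigr)\,\dd t .
\end{multline*}
At Euclidean points $\W_n$ is the Schwinger function of $\mu$.
\item[$ii.)$] For every $v<1$ the map $b\mapsto\W_n(\cdot+ib)$ extends to a continuous map $B_v\to{\mathscr D}'(\R^{2n})$. On $B_0$ it is continuous with values in ${\mathscr S}'(\R^{2n})$.
\item[$iii.)$] Its value at $b=0$ is ${\mathfrak W}_n(a_1,\dots,a_n)$, and its value at $b^{(k)}$ is
\[
{\mathfrak W}_n(a_{k+1},\dots,a_n,a_1,\dots,a_k).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We first remove the spatial smearing. Take a real $\chi\in C_0^\infty(\R)$ equal to $1$ near $0$, and put $\chi_1=\chi{\bf 1}_{[0,\infty)}$ and $\chi_0=-\chi'{\bf 1}_{[0,\infty)}$. Then $\chi_0+\chi_1'$ is the Dirac distribution. For $\sigma\in\{0,1\}^n$ let $\chi_\sigma=(\chi_{\sigma_1},\dots,\chi_{\sigma_n})$, and define
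\[
\W_n=\sum_\sigma(-\partial_x)^\sigma\,\W_{\chi_\sigma}.
\]
For real $h_j\in C_0^\infty$ we have $h_j=h_j*\chi_0+h_j'*\chi_1$. Insert this into $S_h$, using that $\phi(\alpha,\cdot)$ is linear and $L^2$-continuous, and integrate by parts. This gives
\begin{equation}\label{smear}
\W_h(t,x)=\int\W_n(t,x+u)\,h_1(u_1)\cdots h_n(u_n)\,\dd u
\end{equation}
at Euclidean points, and hence on $\T_n$. In particular $\W_n$ continues the Schwinger function.

By \eqref{local} and \eqref{global}, Lemma \ref{boundary} applies to each $\W_{\chi_\sigma}$: on $B_v$ with $M$ locally bounded, and on $B_0$ with $M$ constant. Differentiation is continuous on ${\mathscr D}'$ and ${\mathscr S}'$, so $ii.)$ follows. We define ${\mathfrak W}_n\in{\mathscr S}'$ to be the value at $b=0$.

Let $b\in B_0$, with $b_j=(\alpha_j,0)$. If $d(b)>0$, then \eqref{smear} and Proposition \ref{time} give
\begin{align*}
\W_n(\cdot+ib)(g\otimes h_1\otimes\dots\otimes h_n)&=\int g(t)\,\W_h(t+i\alpha,0)\,\dd t\\
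&=\lim_{N\to\infty}\int g(t)\,G_h^N(t+i\alpha,0)\,\dd t .
\end{align*}
Each $G_h^N$ is bounded and continuous on the closed time tube. By the last statement of Lemma \ref{boundary}, applied in the time variables, the first and last expressions agree for every $b\in B_0$. For $b=0$ this is $i.)$. For $b=b^{(k)}$ we use \eqref{KMS}, and then $i.)$ for the permuted test functions. This gives $iii.)$, because such tensor products are total in ${\mathscr S}(\R^{2n})$.
\end{proof}

\begin{remark}\rm
Theorem \ref{main} contains the main theorem of \cite{JR}, which is stated in the relative variables $\xi_j=z_j-z_{j+1}$, $j<n$. Let $V_\beta=V^+\cap(\beta e-V^+)$. The domains considered there are
\[
(\R^2-i\lambda_1V_\beta)\times\dots\times(\R^2-i\lambda_{n-1}V_\beta),\qquad\lambda_j>0,\quad\textstyle\sum_j\lambda_j=1 .
\]
On such a domain $\eta_j\in\lambda_jV_\beta\subset V^+$ for $j<n$. By convexity $\sum_{j<n}\eta_j\in V_\beta$, so $\eta_n\in V^+$ as well, and the domain lies in $\T_n$. For $n\ge3$ these domains do not exhaust $\T_n$: take $\eta_1$ and $\eta_2$ close to $(\beta/2,\beta/2)$ and $(\beta/2,-\beta/2)$.

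The two boundary conditions of \cite{JR} are the limits $s\downarrow0$ along $\eta_k=su$ and along $\eta_k=\beta e-su$, where $u\in V^+$ and the other $\xi_j$ are real. For small $s$ both paths lie in some $B_v$, and they end at $0$ and $b^{(k)}$ respectively. So $ii.)$ gives a meaning to the expressions and their limits as distributions, and $iii.)$ identifies the limits. (We index the cyclic permutation as in \eqref{KMS}.) The proof in \cite{JR} treats such directions $u$ by moving the imaginary space shift onto test functions of compact momentum support. Convergence in that sense follows from the ${\mathscr S}'$-continuity on $B_0$, since the shifted test functions converge in ${\mathscr S}$.
\end{remark}

\begin{remark}\rm
Smear each $\phi_\beta^{N_j}(t,h_j)$ with a Schwartz function of $t$. Part $i.)$ for $2n$ points shows that the product of these bounded operators, applied to $\Omega_\beta$, is Cauchy in $N$. So the smeared fields, defined as strong limits, can be applied repeatedly to $\Omega_\beta$, and the ${\mathfrak W}_n$ are their expectation values.
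\end{remark}

\section{Summary and Outlook}

The relativistic KMS condition for the ${\mathscr P}(\varphi)_2$ model follows from stability and finite propagation speed on a circle, together with the two ways of reading a Euclidean torus. No estimate has to be uniform in the size of the circle, because \eqref{key} compares infinite volume directly with one finite volume. The argument should be of use for other interactions which share these three properties.

The constant in \eqref{local} depends on $\ell$. Accordingly, we obtain bounds uniform in the real directions only when the space variables are real, and away from $B_0$ our boundary values are taken in ${\mathscr D}'$. Polynomial growth in the real directions throughout $\T_n$ is claimed neither here nor in \cite{JR}. It would be interesting to know whether it holds.

\end{document}
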